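\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\ndot}{\|\cdot\|}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\aspan}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title{Uniform convexity and higher order smoothness in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that uniform convexity and higher order smoothness cannot always be combined in a single norm. For every finite $k\geq3$, there is a separable superreflexive Banach space that has a $C^k$ smooth norm, but no equivalent norm which is both uniformly convex and $C^3$ smooth. We also prove that the two properties can be combined when $k=\infty$ and, in separable spaces, when $k=2$. This decides the question for separable spaces at every order of smoothness.
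\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces in this paper are real, and a norm on a Banach space always means an equivalent norm. Suppose that a space has one norm with a convexity property, and another with a smoothness property. It is a basic task of renorming theory to decide whether a single norm can have both. We consider the following pair of properties.

\begin{defn}
Let $k\in\N\cup\{\infty\}$. A norm on $X$ is \emph{$C^k$ smooth} if it is $k$ times continuously Fr\'echet differentiable away from the origin. It is \emph{uniformly convex} if its modulus of convexity
\[
\delta(\ep)=\inf\{1-\half\n{x+y}\;:\;\n{x},\n{y}\leq1,\ \n{x-y}\geq\ep\}
\]
is positive whenever $0<\ep\leq2$. The modulus has \emph{power type $p$} if $\delta(\ep)\geq c\ep^p$ for some $c>0$.
\end{defn}

At the first order, the matter is settled by Asplund's averaging method and Enflo's renorming theorem.

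\begin{thm}[\cite{a:67,e:72}]\label{first-order}
A Banach space has a uniformly convex norm if and only if it is superreflexive. In this case, it has a norm that is both uniformly convex and uniformly smooth, and in particular $C^1$ smooth.
\end{thm}

Pisier showed that the modulus of convexity can be taken to have power type \cite{p:75}. Very recently, Fang, Hu, Bao and Liu proved that any separately attainable power types of convexity and smoothness are attained by one norm \cite{fhbl:26}.

Smoothness of higher order is closely tied to uniform convexity, by the following result of Fabian, Whitfield and Zizler.

\begin{thm}[{\cite{fwz:83}, see also \cite[Chapter V]{dgz:93}}]
Let $X$ have a $C^2$ smooth norm. If $X$ contains no isomorphic copy of $c_0$, then $X$ is superreflexive.
\end{thm}

Thus every $C^k$ smooth space without $c_0$, where $k\geq2$, also has a uniformly convex norm. This leads to the higher order form of Asplund's averaging problem.

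\begin{prob}\label{problem}
Let $X$ be superreflexive and have a $C^k$ smooth norm. Does $X$ have a norm that is both uniformly convex and $C^k$ smooth?
\end{prob}

The first order methods pass through the dual space, and do not preserve higher derivatives; see the discussion in \cite[Section 1]{hp:14}. The closest earlier results weaken one of the two requirements. Twice G\^ateaux differentiable norms on suitable separable superreflexive spaces are constructed in \cite{fwz:83,mpvz:93}. Locally uniformly convex norms that are \emph{limits} of $C^k$ smooth norms are constructed in \cite{mpvz:93} for separable $C^k$ smooth spaces, and in \cite{hp:14} for weakly compactly generated ones. H\'ajek and Talponen proved that, on a separable space with a $C^k$ smooth norm, every norm is such a limit \cite{ht:14}, but uniform convexity does not pass to the approximating norms. As far as we know, Problem \ref{problem} has remained open for $k\geq2$.

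Our main result, proved in Section \ref{counter}, shows that the answer is negative.

\begin{thm}\label{main}
Let $3\leq k<\infty$. There is a separable superreflexive space $X$, having a $C^k$ smooth norm, such that no uniformly convex norm on $X$ has a second derivative that is uniformly continuous on some non-empty open set. In particular, no uniformly convex norm on $X$ is $C^3$ smooth.
\end{thm}

The obstruction is related to a phenomenon discovered by Nemirovski\u{\i} and Semenov \cite{ns:73}, and adapted to norms by Vanderwerff \cite{v:92}: functions on Hilbert space with uniformly continuous second derivative cannot tell certain distant sets apart. We build a space in which this happens between each pair of consecutive levels of a long dyadic tree.

Neither restriction on $k$ in Theorem \ref{main} can be removed. The next two theorems are proved in Sections \ref{high} and \ref{second}, respectively.

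\begin{thm}\label{high-order}
Let $2\leq k\leq\infty$. Suppose that $X$ has a $C^k$ smooth norm, and a norm whose modulus of convexity has power type $p\leq k$. Then $X$ has a uniformly convex $C^k$ smooth norm. In particular, Problem \ref{problem} has a positive answer when $k=\infty$.
\end{thm}

\begin{thm}\label{order-two}
Every separable superreflexive space with a $C^2$ smooth norm has a uniformly convex $C^2$ smooth norm, whose second derivative is bounded on the unit sphere.
\end{thm}

Consequently, in the class of separable spaces, Problem \ref{problem} has a positive answer if and only if $k\in\{1,2,\infty\}$. The only case that we leave undecided is that of non-separable spaces with $k=2$.

Throughout, we write
\[
\Delta_hf(x)=f(x+h)+f(x-h)-2f(x).
\]
A convex function $f$ is \emph{uniformly convex} on a convex set $D$ if, given $\ep>0$, there is $c>0$ such that $\Delta_hf(x)\geq c$ whenever $x\pm h\in D$ and $\n{h}\geq\ep$. The square of a uniformly convex norm is uniformly convex on bounded sets. We abbreviate $D^jf(x)[h,\dots,h]$ to $D^jf(x)[h^j]$.

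\section{A smooth space with no uniformly convex $C^3$ smooth norm}\label{counter}

Fix an even integer $r\geq4$ such that $q=2r\geq k+2$. Our space will be the $\ell_q$-sum of finite-dimensional spaces $Y_{J,m}$, where $J,m\in\N$.

We begin with a bounded dyadic tree of height $J$. By James's theorem \cite{j:72}, the spaces containing these trees cannot be smooth uniformly in $J$. They are so, however, along the planes spanned by the individual branchings.

Let $\psi:\R\to[0,\infty)$ be even, convex and $C^\infty$ smooth, with $\psi=0$ on $[-\half,\half]$ and $\psi(1)=1$. Given a finite set $I$, define
\[
\nu(v)=\inf\Big\{\rho>0\;:\;\sum_{i\in I}\psi(v_i/\rho)\leq1\Big\},\qquad v\in\R^I.
\]
This is Kuiper's norm (see \cite{bf:66}). It is $C^\infty$ smooth by the Implicit Function Theorem, so the homogeneous function $\nu^q$ is of class $C^{q-1}$ on all of $\R^I$. We have $\nu\geq\ndot_\infty$, and $\nu(v)$ does not change if we delete coordinates satisfying $|v_i|\leq\half\n{v}_\infty$. By homogeneity, there is a constant $C_0$ such that
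\begin{equation}\label{plane}
|D^j\nu^q(v)[w^j]|\leq C_0\big(\nu(v)^q+\nu(w)^q\big),\qquad v,w\in\R^2,\quad 1\leq j<q.
\end{equation}

Fix $J\in\N$. Let $\mathcal T$ be the set of sequences of signs having length at most $J$, ordered by end-extension $\preceq$, and put $\Sigma=\mathcal T\setminus\{\emptyset\}$. Let $E=\R^{\{*\}\cup\mathcal T}$, with unit vectors $e_*$ and $e_\tau$, and with the norm $\nu$. Set
\[
a_\emptyset=2e_*,\qquad a_{\tau\pm}=a_\tau\pm e_\tau,\qquad E_\tau=\aspan\{a_\tau,e_\tau\}.
\]
The map $sa_\tau+te_\tau\mapsto(2s,t)$ is an isometry of $E_\tau$ onto $(\R^2,\nu)$, because the remaining coordinates, which are $0$ or $\pm s$, can be deleted. Hence $\nu(a_\tau)=2$, $\nu(e_\tau)=1$, and \eqref{plane} holds for $v,w\in E_\tau$.

Each $\sigma\in\Sigma$ cuts the tree into two parts. Correspondingly, we define
\[
F^0_\sigma=\aspan\big(\{e_*\}\cup\{e_\tau:\sigma\not\preceq\tau\}\big)\quad\text{and}\quad
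F^1_\sigma=\aspan\big(\{a_\sigma\}\cup\{e_\tau:\sigma\preceq\tau\}\big).
\]
Then
\begin{equation}\label{cut}
E_\tau\subseteq F^1_\sigma\ \text{ if }\sigma\preceq\tau,\qquad
E_\tau\subseteq F^0_\sigma\ \text{ if }\sigma\not\preceq\tau,\qquad
a_\sigma\in F^0_\sigma\cap F^1_\sigma.
\end{equation}
Choose finite sets $\cF^i_\sigma\subseteq E^*$ having common kernel $F^i_\sigma$, scaled so that
\begin{equation}\label{small}
\sum_{\sigma\in\Sigma}\sum_{i=0}^1\sum_{f\in\cF^i_\sigma}f(v)^q\leq\nu(v)^q,\qquad v\in E,
\end{equation}
and define
\[
\gamma(v,w)=\sum_{\sigma\in\Sigma}\ \prod_{i=0}^1\ \sum_{f\in\cF^i_\sigma}\big(f(v)^r+f(w)^r\big),\qquad v,w\in E.
\]

\begin{lem}\label{pointwise}
There is $A=A(J)$ such that, for all $v,w\in E$ and $1\leq j<q$,
\[
|D^j\nu^q(v)[w^j]|\leq(C_0+1)\big(\nu(v)^q+\nu(w)^q\big)+A\gamma(v,w).
\]
\end{lem}

\begin{proof}
Suppose that $\gamma(v,w)=0$. For each $\sigma\in\Sigma$, there is $i_\sigma\in\{0,1\}$ such that $v,w\in F_\sigma^{i_\sigma}$. Let $\tau$ be maximal subject to $i_\tau=1$, or let $\tau=\emptyset$ if there is no such node. In both cases, $v$ and $w$ lie in the span of $a_\tau$ and the $e_\rho$, $\rho\succeq\tau$. Since $i_\sigma=0$ for each immediate successor $\sigma$ of $\tau$, their coordinates at all $\rho\succ\tau$ vanish. Thus $v,w\in E_\tau$, and \eqref{plane} applies.

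Now consider the compact set of pairs satisfying $\nu(v)^q+\nu(w)^q=1$ and $|D^j\nu^q(v)[w^j]|\geq C_0+1$. By the above, $\gamma$ is positive there, so the required inequality holds on this set if $A$ is large enough. Both sides are $q$-homogeneous in $(v,w)$, and the result follows.
\end{proof}

The second ingredient will force $\gamma$ to be small on average. Fix $m\in\N$ and let $H=\R^{2m}$. On $H$ and its tensor powers, $|\cdot|_s$ denotes the $L_s$-norm with respect to the uniform \emph{probability} on the coordinates, and $|\cdot|=|\cdot|_2$. Regard $H$ as a sum of $m$ coordinate planes. Let $R_0$ be the identity, let $R_1$ rotate each of these planes through $\pi/4$, and put
\[
K_i=\{u\in H\;:\;R_iu\in\{-1,1\}^{2m}\},\qquad i=0,1.
\]
Let $(g_\alpha)_{\alpha\leq2m}$ be independent standard Gaussian variables on a probability space $\Omega$. Define $Gu=c\sum_\alpha u_\alpha g_\alpha$, where $c>0$ is chosen so that $\n{Gu}_{L_q}=|u|$ for all $u\in H$.

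\begin{lem}\label{uncertainty}
There is $\theta<1$, depending only on $r$, such that for all $d\in\N$ and $y,y'\in H^{\otimes d}$,
\[
\int_{\Omega^d}(G^{\otimes d}y)^r(G^{\otimes d}y')^r\;\leq\;\theta^d\,|R_0^{\otimes d}y|_r^r\;|R_1^{\otimes d}y'|_r^r.
\]
\end{lem}

\begin{proof}
First let $d=1$ and $|y|=|y'|=1$. The integral is a continuous function $\kappa(t)$ of the inner product $t=\langle y,y'\rangle$, and $\kappa$ does not depend on $m$. By the Cauchy-Schwarz inequality and its equality case, $\kappa\leq1$, and $\kappa(t)<1$ when $|t|<1$. Both $|R_0y|_r$ and $|R_1y'|_r$ are at least $1$. If the fourth power of either exceeds $1.01$, then the inequality holds with $\theta=1/1.01$.

Otherwise, let $u\in K_0$ be a vector of signs of $y$. Since $(|s|-1)^2\leq(s^2-1)^2$ for all real $s$,
\[
|y-u|^2\leq|y|_4^4-1\leq|y|_r^4-1\leq0.01.
\]
Likewise, $|y'-u'|\leq0.1$ for some $u'\in K_1$. In each coordinate plane, the angle between $u$ and $u'$ is an odd multiple of $\pi/4$. Therefore $|\langle u,u'\rangle|\leq2^{-1/2}$ and $|t|\leq0.91$. So we can take $\theta$ to be the larger of $1/1.01$ and $\max_{|t|\leq0.91}\kappa(t)$.

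If $d>1$, apply $R_0$ to the first factor of $y$, and $R_1$ to the first factor of $y'$, and denote the resulting slices by $y_\alpha,y'_\beta\in H^{\otimes(d-1)}$. Integrating in the first variable, we bound our integral by
\[
\frac{\theta}{(2m)^2}\sum_{\alpha,\beta=1}^{2m}\int_{\Omega^{d-1}}(G^{\otimes(d-1)}y_\alpha)^r(G^{\otimes(d-1)}y'_\beta)^r.
\]
The result follows by induction.
\end{proof}

Put $B=4\sum_{\sigma\in\Sigma}|\cF^0_\sigma|\,|\cF^1_\sigma|$, and fix $d$ such that $AB\theta^d\leq1$. It is essential that $d$ depends on $J$ but not on $m$. Let
\[
Z=\bigotimes_{\sigma\in\Sigma}H^{\otimes d}.
\]
Given $z\in Z$, let $Sz$ be the random variable obtained by applying $G$, independently, to every factor $H$. Let $S_\sigma z$ be the $H^{\otimes d}$-valued random variable obtained by applying $G$ to every factor, except for the $d$ factors belonging to $\sigma$. Set
\[
P^i_\sigma(z)=\E\,|R_i^{\otimes d}S_\sigma z|_r^q.
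\]
Since $r$ is even and $q=2r$, this is a $q$-homogeneous polynomial, and its $q$th root is a norm. By Lemma \ref{uncertainty}, Fubini's Theorem and the Cauchy-Schwarz inequality,
\begin{equation}\label{disjoint}
\E\,(Sz)^r(Sz')^r\leq\theta^d\,P^0_\sigma(z)^{1/2}P^1_\sigma(z')^{1/2},\qquad z,z'\in Z.
\end{equation}

Finally, let $Y_{J,m}=E\otimes Z$. Given $x\in Y_{J,m}$ and $f\in E^*$, write $x_f=(f\otimes I)x\in Z$, and write $Sx$ for the $E$-valued random variable $(I\otimes S)x$. We define a norm on $Y_{J,m}$ by
\begin{equation}\label{norm}
\n{x}^q=\E\,\nu(Sx)^q+\sum_{\sigma\in\Sigma}\sum_{i=0}^1\sum_{f\in\cF^i_\sigma}P^{1-i}_\sigma(x_f).
\end{equation}

\begin{lem}\label{smooth}
The function $\Phi=\ndot^q$ is of class $C^{q-1}$ on $Y_{J,m}$, and
\[
\n{D^j\Phi(x)}\leq C\n{x}^{q-j},\qquad1\leq j<q,
\]
where $C$ is independent of $J$ and $m$.
\end{lem}

\begin{proof}
By homogeneity and polarization, it suffices to bound $D^j\Phi(x)[y^j]$ when $\n{x},\n{y}\leq1$. The triple sum in \eqref{norm} is a $q$-homogeneous polynomial that is bounded by $1$ on the unit ball. By polarization again, its derivatives there are bounded by $q^q$.

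The first term of \eqref{norm} can be differentiated under the expectation, as $Y_{J,m}$ is finite-dimensional and all moments are finite. Now $\E\gamma(Sx,Sy)$ is a sum of $B$ terms $\E(Sz)^r(Sz')^r$, where
\[
z\in\{x_f,y_f\},\quad f\in\cF^1_\sigma,\qquad z'\in\{x_{f'},y_{f'}\},\quad f'\in\cF^0_\sigma.
\]
By \eqref{norm}, we have $P^0_\sigma(z)\leq1$ and $P^1_\sigma(z')\leq1$. Hence, by \eqref{disjoint}, each term is at most $\theta^d$. Lemma \ref{pointwise} gives
\[
\E\,|D^j\nu^q(Sx)[(Sy)^j]|\leq2(C_0+1)+AB\theta^d\leq2C_0+3.\qedhere
\]
\end{proof}

Next, we locate the tree inside $Y_{J,m}$. Consider an elementary tensor $z=\bigotimes_{\sigma\in\Sigma}\bigotimes_{l\leq d}u_{\sigma,l}$, and put $|z|=\prod_{\sigma,l}|u_{\sigma,l}|$. By independence, $\E(Sz)^q=|z|^q$. Moreover, $P^i_\sigma(z)=|z|^q$ if $u_{\sigma,l}\in K_i$ for all $l$. Thus \eqref{small} and \eqref{norm} yield the following.

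\begin{lem}\label{product}
Let $v\in E$ and let $z$ be as above. Suppose that $u_{\sigma,1},\dots,u_{\sigma,d}\in K_{1-i}$ whenever $v\notin F^i_\sigma$. Then $\nu(v)|z|\leq\n{v\otimes z}\leq2\nu(v)|z|$.
\end{lem}

Given $\tau\in\mathcal T$, let $z_\tau$ be a random elementary tensor with independent factors, where $u_{\sigma,l}$ is uniformly distributed on $K_1$ if $\sigma\preceq\tau$, and on $K_0$ otherwise. By \eqref{cut}, Lemma \ref{product} applies to $v\otimes z_\tau$ for every $v\in E_\tau$. In particular, $\n{a_\tau\otimes z_\tau}\leq4$ and, if $\tau$ has length less than $J$,
\begin{equation}\label{branch}
\n{a_{\tau\pm}\otimes z_\tau}\leq4\qquad\text{and}\qquad\n{e_\tau\otimes z_\tau}\geq1.
\end{equation}
These branchings do not join up to form a tree, because $z_\tau$ changes from one level to the next. The next lemma says that smooth functions do not notice the change. Its proof is Lindeberg's replacement argument \cite{l:22}.

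\begin{lem}\label{swap}
Let $g$ be $C^2$ smooth on a neighbourhood of the closed ball of radius $4$ in $Y_{J,m}$, and let $\omega$ be the modulus of continuity of $g''$ on this ball. If $\sigma$ is an immediate successor of $\tau$, then
\[
|\E g(a_\sigma\otimes z_\tau)-\E g(a_\sigma\otimes z_\sigma)|\leq16\,d\,\omega(4m^{-1/2}).
\]
\end{lem}

\begin{proof}
The distributions of $z_\tau$ and $z_\sigma$ differ only in the factors $u_{\sigma,1},\dots,u_{\sigma,d}$. Since $a_\sigma\in F^0_\sigma\cap F^1_\sigma$, Lemma \ref{product} places no condition on these. So, with the other factors as in $z_\tau$,
\begin{equation}\label{hilbertian}
\n{a_\sigma\otimes z}\leq4\,|u_{\sigma,1}|\cdots|u_{\sigma,d}|\qquad\text{for all }u_{\sigma,1},\dots,u_{\sigma,d}\in H.
\end{equation}

A uniformly distributed element of $K_i$ is a sum of $m$ independent components, one in each coordinate plane. Each has norm $m^{-1/2}$ and mean zero. Its covariance is the identity matrix of its plane, whether $i=0$ or $i=1$. We pass from $z_\tau$ to $z_\sigma$ by replacing the $dm$ components of $u_{\sigma,1},\dots,u_{\sigma,d}$ one at a time.

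At each step, condition on everything except the old and new components $\xi$ and $\xi'$. We must compare $\E g(x+T\xi)$ with $\E g(x+T\xi')$, where $x$ is a fixed vector and $T$ is a fixed linear map. By \eqref{hilbertian}, we have $\n{T}\leq4$, and the points $x$, $x+T\xi$ and $x+T\xi'$ lie in the ball of radius $4$. Expand $g$ to the second order about $x$. The two Taylor polynomials have the same expectation, and each remainder is at most $8m^{-1}\omega(4m^{-1/2})$. Summing over the $dm$ steps finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the $\ell_q$-sum of the spaces $Y_{J,m}$, $J,m\in\N$. The function $\ndot^q$ on $X$ is the sum of the corresponding functions on the summands. By Lemma \ref{smooth} and H\"older's inequality, the derivatives of order less than $q$ of the partial sums are uniformly bounded on bounded sets, and converge in norm at every point. Passing to the limit in Taylor's formula, we find that $\ndot^q$ is of class $C^{q-2}$, with derivatives that are Lipschitz on bounded sets. Hence the norm of $X$ is $C^k$ smooth and uniformly smooth. In particular, $X$ is superreflexive.

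Suppose that $N$ is a uniformly convex norm on $X$, and that $N''$ is uniformly continuous near some point $x_0\neq0$. Let $g(x)=N(x_0+\ep x)^2$. If $\ep>0$ is small enough, then on $4B_X$ the function $g$ is bounded by some $M$, and $g''$ has a modulus of continuity $\omega$ with $\omega(t)\to0$ as $t\to0$. There is also $c>0$ such that $\Delta_hg(x)\geq4c$ whenever $x\pm h\in4B_X$ and $\n{h}\geq1$.

Take $J>M/c$, which determines $d$, and then take $m$ so large that $16d\omega(4m^{-1/2})\leq c$. Working in $Y_{J,m}$, put $b_\tau=\E g(a_\tau\otimes z_\tau)\in[0,M]$. If $\tau$ has length less than $J$ then, by Lemma \ref{swap} and \eqref{branch},
\[
\half(b_{\tau+}+b_{\tau-})\;\geq\;\half\E\big(g(a_{\tau+}\otimes z_\tau)+g(a_{\tau-}\otimes z_\tau)\big)-c\;\geq\;b_\tau+c.
\]
Therefore $b_\tau\geq Jc>M$ for some $\tau$ of length $J$, which is impossible.
\end{proof}

\section{Smoothness of sufficiently high order}\label{high}

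We first record the standard passage from convex functions to norms.

\begin{lem}\label{minkowski}
Let $k\geq2$, and let $g$ be an even convex $C^k$ smooth function on $X$, with $g(0)=0$. Let $\ep>0$, and suppose that $D=\{g\leq\ep\}$ is bounded, and that $g'$ and $g''$ are bounded on $D$. Then the Minkowski functional $N$ of $D$ is a $C^k$ smooth norm, and $N''$ is bounded on the unit sphere. If $g$ is uniformly convex on $D$, then $N$ is uniformly convex.
\end{lem}

\begin{proof}
On the boundary of $D$ we have $g'(y)y\geq\ep$. The assertions about smoothness follow from the Implicit Function Theorem, applied to $g(x/N(x))=\ep$. As $g'$ is bounded on $D$, there is $C$ such that $\ep-g(y)\leq C(1-N(y))$ for all $y\in D$. Applying this to midpoints gives the last assertion.
\end{proof}

The next lemma uses Stegall's variational principle \cite{s:78}: if a continuous function on a closed ball of a reflexive space is bounded below, then it attains its minimum after the addition of some arbitrarily small linear functional. For earlier applications of this principle to smooth spaces, see \cite{dgz2:93}.

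\begin{lem}\label{growth}
Let $X$ have a $C^k$ smooth norm $\ndot$, and a norm whose modulus of convexity has power type $n\geq2$. Then there is an even convex $C^k$ smooth function $g$ on $X$, such that $g(0)=0$ and $g\geq c\ndot^n$ for some $c>0$.
\end{lem}

\begin{proof}
The $n$th power $u$ of the second norm satisfies $\Delta_hu(x)\geq c\n{h}^n$ for all $x$ and $h$; see \cite[Section 10.1]{p:16}. Let $f=\phi(\ndot)$, where $\phi$ is convex, non-decreasing, $C^\infty$ smooth, zero near $0$, and grows faster than $t^{n+1}$. Then $(f-u)(x)/\n{x}\to\infty$ as $\n{x}\to\infty$. By Stegall's principle, applied on a large ball, some linear perturbation of $f-u$ has a global minimum, say at $x_0$. Thus $\Delta_hf(x_0)\geq\Delta_hu(x_0)$, and we take $g(h)=\Delta_hf(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high-order}]
Take an integer $n\geq2$ with $p\leq n\leq k$, and let $g$ be given by Lemma \ref{growth}. By Taylor's formula, there is $s>0$ such that, for every unit vector $h$,
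\[
\sum_{j=2}^n\frac{s^j}{j!}D^jg(0)[h^j]\geq\half cs^n.
\]
By continuity of the derivatives, there are $c'>0$ and a ball $U$ about $0$ with the following property: for every unit vector $h$, there is $j\in\{2,\dots,n\}$ such that $|D^jg(x)[h^j]|\geq c'$ for all $x\in U$. We can assume that $g'$ and $g''$ are bounded on $U$.

Take such $h$ and $j$, and let $x\pm th\in U$, where $t>0$. On $[-t,t]$, the convex function $s\mapsto g(x+sh)-g(x)-sg'(x)h$ takes values in $[0,\Delta_{th}g(x)]$. So its $j$th finite difference, with step $2t/j$, has modulus at most $2^j\Delta_{th}g(x)$. By the Mean Value Theorem, this modulus is at least $c'(2t/j)^j$. Hence $\Delta_{th}g(x)\geq c'(t/j)^j$, and $g$ is uniformly convex on $U$.

Since $\{g\leq\ep\}\subseteq U$ for small $\ep$, Lemma \ref{minkowski} provides the norm. The final assertion follows because every superreflexive space has a norm with modulus of convexity of some power type \cite{p:75}.
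\end{proof}

\section{Smoothness of order two}\label{second}

In this section, $X$ is separable, superreflexive and has a $C^2$ smooth norm. Let $\cS$ denote the set of convex functions on $X$ having $1$-Lipschitz derivative. Unless stated otherwise, \emph{limits} of functions are uniform on bounded sets. Theorem \ref{order-two} will follow from the next result.

\begin{thm}\label{approx}
There is a constant $L_0$ such that every $f\in\cS$ is a limit of convex $C^2$ smooth functions, whose second derivatives are bounded by $L_0$.
\end{thm}

We first choose the norm. By Lemmas \ref{minkowski} and \ref{growth}, we can assume that its second derivative is continuous and bounded on the unit sphere. We can also assume that it is locally uniformly convex. Indeed, let $(x_n)$ be dense in $X$, let $c_n>0$ decrease rapidly, and apply Lemma \ref{minkowski} to
\[
\n{x}^4+\sum_{n=1}^\infty c_n\big(\n{x-x_n}^4+\n{x+x_n}^4-2\n{x_n}^4\big).
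\]
If $x$ and $y_j$ lie on the new unit sphere, and the new norms of their midpoints tend to $1$, then convexity of each term forces $\n{y_j-x_n}\to\n{x-x_n}$ for all $n$, whence $y_j\to x$. As $X$ is reflexive, the dual norm is now $C^1$ smooth.

Let $\chi:[0,\infty)\to\R$ be convex, strictly increasing and $C^\infty$ smooth, with $\chi'(0)=0$ and $\chi(t)=t$ for $t\geq1$. The functions
\begin{equation}\label{kernels}
\kappa_n(x)=n^{-1}\chi(\half n\n{x}^2)
\end{equation}
are convex and $C^2$ smooth on all of $X$, and converge uniformly on $X$ to $\half\ndot^2$. Each is a strictly convex function of the norm, so its Fenchel conjugate $\kappa_n^*$ is $C^1$ smooth. Fix $K\geq1$ that bounds the second derivatives of $\half\ndot^2$ (away from $0$) and of all the $\kappa_n$.

Let $P$ be a norm on a reflexive space, with dual norm $P^*$. We write $\Delta f\leq P^2$ if $\Delta_hf(x)\leq P(h)^2$ whenever $x\pm h$ lie in the domain of $f$, and likewise for lower bounds. We use the following standard facts; see \cite[Section 3.5]{z:02} for the first two.
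\begin{enumerate}
\item[(a)] A continuous convex function on an open convex set satisfies $\Delta f\leq P^2$ if and only if its derivative is $1$-Lipschitz with respect to $P$. This inequality passes to pointwise infima.
\item[(b)] A proper lower semicontinuous convex function $W$ on the dual satisfies $\Delta W\geq(P^*)^2$ if and only if $\Delta W^*\leq P^2$. Also, directly from the definition, $\Delta_\zeta f^*(f'(x))\geq2\zeta(h)-\Delta_hf(x)$ for convex $f$.
\item[(c)] If functions with equi-Lipschitz derivatives converge uniformly on a ball, then their derivatives converge uniformly on smaller concentric balls.
\end{enumerate}
If $\Delta(\half P^2)\leq KP^2$, then there is a function $u$, the square of a norm, which is uniformly convex on bounded sets and satisfies $\Delta u\leq P^2$. To see this, let $N$ be a uniformly convex norm. The infimal convolutions $u_n=N^2\,\square\,nP^2$ tend to $N^2$ and satisfy $\Delta u_n\leq2nKP^2$, so a small multiple of $\sum_n2^{-n}u_n$ will do.

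We shall combine convex functions by means of a smooth maximum; compare \cite{az:13}. Let $\phi:\R\to\R$ be $C^\infty$ smooth, with $\phi=0$ on $(-\infty,0]$, $\phi''>0$ on $(0,\infty)$ and $\phi'(1)=1$. Given weights $\theta_1,\dots,\theta_n>0$, define
\[
M(t_1,\dots,t_n)=\min_{c\in\R}\Big\{c+\sum_i\theta_i\,\phi\Big(\frac{t_i-c}{\theta_i}\Big)\Big\}.
\]
The minimizer is the unique solution of $\sum_i\phi'((t_i-c)/\theta_i)=1$. It depends smoothly on $t$, and is at least $\max_i(t_i-\theta_i)$. It follows that $M$ is convex and $C^\infty$ smooth, that $\partial_iM\geq0$ and $\sum_i\partial_iM=1$, and that
\begin{equation}\label{softmax}
\max_i(t_i-\theta_i)\leq M(t)\leq\max_it_i,\qquad M''(t)[b,b]\leq C_1\sum_ib_i^2/\theta_i,
\end{equation}
where $C_1=\max_{[0,1]}\phi''$. Call $i$ \emph{negligible} if $t_i\leq t_j-\theta_j$ for some $j$. Deleting negligible indices does not change $M$. Thus $M$ is also defined for an infinite family, if one index makes all but finitely many of the others negligible.

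The next lemma combines two known devices. The use of distances to finite-dimensional subspaces is due to H\'ajek and Talponen \cite{ht:14}. Raising the $n$th group of terms by a positive amount that tends to $0$, so that the tail never attains the supremum, is the device used to construct boundaries by Bible and Smith \cite[Section 2]{bs:16}, and earlier in \cite{dfh:98}.

\begin{lem}\label{dual}
Let $(Z,P)$ be a separable Banach space. Let $\kappa_n$ be continuous convex functions that converge uniformly on $Z$ to $\half P^2$ and satisfy $\Delta\kappa_n\leq KP^2$. Let $f$ be continuous and convex, with $\Delta f\leq P^2$. Then $f$ is a limit of functions $W^*$, where $W:Z^*\to\R$ agrees near each point with a function $M(v_1,\dots,v_l)$, and
\[
v_i(\xi)=\kappa_{n_i}^*(\xi-a_i)+\ep\dist(\xi,Y_i)+\xi(z_i)+c_i.
\]
Here $\ep>0$, $a_i\in Z^*$, $z_i\in Z$, $c_i\in\R$, and the $Y_i\subseteq Z^*$ are finite-dimensional subspaces. The conjugates of $W$ and of $M(v_1,\dots,v_l)$ both satisfy $\Delta(\cdot)\leq KP^2$.
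\end{lem}

\begin{proof}
Replacing $f$ by $(1-\tau)f+\tau u$ for small $\tau$, we can assume that $f-\xi$ has a strong minimum for every $\xi\in Z^*$. Then $V=f^*$ is finite and Fr\'echet differentiable. Let $\ell_a$ be its tangent at $a$. By (b), $V\geq\ell_a+\half P^*(\cdot-a)^2$.

Fix $\ep>0$ and put $\ep_n=2^{-n}\ep$. After passing to a subsequence, we have $|\kappa_n^*-\half(P^*)^2|\leq\ep_n$. Let $(Y_n)$ be an increasing sequence of finite-dimensional subspaces having dense union in $Z^*$. Choose finite sets $A_n\subseteq Y_n$ such that $L_n=\max_{a\in A_n}\ell_a\geq V-\ep_n$ on $nB_{Y_n}$. For $a\in A_n$, give the weight $\ep_n$ to
\[
v_{n,a}=\ell_a+\kappa_n^*(\cdot-a)+\ep\dist(\cdot,Y_n)+5\ep_n,
\]
and observe that
\begin{equation}\label{upper}
v_{n,a}\leq V+\ep\dist(\cdot,Y_n)+6\ep_n.
\end{equation}

Fix $\xi$, and let $\xi+\zeta_n$ be a nearest point to $\xi$ in $Y_n$. Then $\zeta_n\to0$. By convexity of $L_n$ and differentiability of $V$ at $\xi$, for large $n$ we have
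\[
L_n(\xi)\geq2V(\xi+\zeta_n)-V(\xi+2\zeta_n)-2\ep_n\geq V(\xi)-\ep P^*(\zeta_n)-2\ep_n.
\]
Hence $v_{n,a}(\xi)-\ep_n>V(\xi)$ for some $(n,a)$. By \eqref{upper}, this index makes all but finitely many indices negligible throughout a neighbourhood of $\xi$. So $W=M((v_{n,a}))$ is well-defined and has the required form. Moreover, $V\leq W\leq V+\ep(P^*+3)$, which gives
\[
f-\ep\big(P^*(f')+3\big)\leq W^*\leq f.
\]

Finally, $\Delta v_i\geq(P^*)^2/K$ by (b), and convexity of $M$ yields
\begin{equation}\label{average}
\Delta_\zeta\big(M(v_1,\dots,v_l)\big)(\xi)\geq\sum_i\partial_iM\big(v_1(\xi),\dots,v_l(\xi)\big)\,\Delta_\zeta v_i(\xi).
\end{equation}
Thus $M(v_1,\dots,v_l)$ has the same lower bound. So does $W$, because on each line this bound is a local condition. Now apply (b).
\end{proof}

We shall approach $C^2$ smoothness through functions that depend less and less on non-smooth data.

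\begin{defn}
A function on an open convex subset of $X$ is of \emph{class $\cE(\delta)$} if, near each point, it has the form $\Theta(x,f_1(x),\dots,f_n(x))$. Here $f_j\in\cS$, and $\Theta$ is a convex $C^\infty$ smooth function on $X\times\R^n$, whose partial derivatives in the real variables are non-negative and have sum at most $\delta$.
\end{defn}

Such functions are convex. The next lemma shows that approximation by them is a local matter.

\begin{lem}\label{glue}
Let $f$ and $\rho$ be functions on $X$ with Lipschitz derivatives. Suppose that each point is the centre of a ball on which $f$ is a uniform limit of functions $g$ of class $\cE(\delta)$, with $\Lip(g'-\rho')\leq b$. Then, given $\ep>0$, there is $g$ of class $\cE(\delta+\ep)$ on $X$, such that
\[
\Lip(g'-\rho')\leq b+\ep\qquad\text{and}\qquad|g-f|\leq\ep(1+\ndot^2).
\]
\end{lem}

\begin{proof}
By (c), each $x$ is the centre of an open ball $U_x$ on which the derivatives converge uniformly as well. Take $u\in\cS$ as above, and set
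\[
t_x=2-A_x\big(u-u(x)-u'(x)(\cdot-x)\big),
\]
where $A_x$ is so large that $D_x=\{t_x\geq-1\}\subseteq U_x$. Choose countably many points such that the corresponding sets $\{t_i>\frac32\}$ cover $X$. Put $B_i=1+\sup_{D_i}\n{t_i'}$, and choose weights $\theta_i>0$ satisfying
\[
\sum_i\theta_i(3+A_i+C_1B_i^2)\leq\half\ep.
\]
Take approximations $g_i$ on $U_i$ for which $|g_i-f|$ and $\n{g_i'-f'}$ are at most $\theta_i/4$. Define $e_i=g_i-f+\theta_it_i$ on $U_i$, and
\[
g(x)=f(x)+\half\ep u(x)+M\big((e_i(x))_{i\,:\,x\in D_i}\big).
\]

Fix $x$, and $j$ such that $t_j(x)>\frac32$. Near $x$ we have $e_j-\theta_j>\theta_j/4$. Also $e_i\leq3\theta_i$, and $e_i<0$ on $U_i\setminus D_i$. So the last term is well-defined and lies in $[0,\half\ep]$. Near $x$, it can be computed using only the finite set $I$ of those $i$ for which $x\in D_i$ and $12\theta_i\geq\theta_j$. There,
\[
g=M((G_i)_{i\in I}),\qquad\text{where}\quad G_i=g_i+\half\ep u+\theta_it_i.
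\]
The function $G_i$ differs from $g_i+(\half\ep-\theta_iA_i)u$ by an affine function. Therefore $g$ is of class $\cE(\delta+\ep)$, and $H_i=G_i'-\rho'$ is $(b+\half\ep)$-Lipschitz.

Let $e=(e_i)_{i\in I}$ and $\lambda_i=\partial_iM(e)$. These are $C^1$ smooth functions with sum $1$, and $g'-\rho'=\sum_i\lambda_iH_i$. As $H_i-e_i'$ does not depend on $i$, the difference of the values of $g'-\rho'$ at $y$ and $z$ equals
\[
\sum_i\lambda_i(y)\big(H_i(y)-H_i(z)\big)+\sum_i\big(\lambda_i(y)-\lambda_i(z)\big)e_i'(z).
\]
As $y,z\to x$, the second sum is $M''(e(x))[e'(x)(y-z),e'(x)(\cdot)]+o(\n{y-z})$. By \eqref{softmax} and the Cauchy-Schwarz inequality, the main term has norm at most $C_1\sum_i\theta_iB_i^2\,\n{y-z}\leq\half\ep\n{y-z}$. Since $x$ was arbitrary, $\Lip(g'-\rho')\leq b+\ep$.
\end{proof}

The main step uses Pr\'ekopa's Theorem \cite{pr:73}: integrating a log-concave function on $\R^{1+n}$ over the last $n$ variables gives a log-concave function.

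\begin{prop}\label{quarter}
Let $L=48K^3$. Every $f\in\cS$ is a limit of functions of class $\cE(\frac14)$ having $L$-Lipschitz derivatives.
\end{prop}

\begin{proof}
Put $\eta=1/(16K^2)$. Call a function on $X$ \emph{$a$-good} if it is a limit of functions of class $\cE(a\eta)$ having $12aK$-Lipschitz derivatives. We must show that $f$ is $4K^2$-good. Limits of $a$-good functions are $a$-good, and multiplying a function by $c>0$ multiplies $a$ by $c$. Moreover, it is enough to find the approximations on a ball about each point: apply Lemma \ref{glue} with $\rho=0$, and multiply by a constant slightly less than $1$.

In the first three steps, $T:X\to\ell_2$ is any operator with $\n{T}^2\leq K$. Writing $|\cdot|$ for the norm of $\ell_2$, we set
\[
P(x,z)^2=\eta\n{x}^2+|z|^2\quad\text{on }X\oplus\ell_2,\qquad p(x)=P(x,Tx)\quad\text{on }X.
\]
Then $p^2\leq2K\ndot^2$, $\Delta(\half P^2)\leq KP^2$ and $\Delta(\half p^2)\leq Kp^2$.

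\smallskip
\emph{Step 1. Let $F$ be continuous and convex on $X\oplus\ell_2$, with $\Delta F\leq P^2$. Suppose that $F$ is invariant under all orthogonal maps of $\ell_2$ that fix a finite-dimensional subspace $H_0$ pointwise. Then $F(x,Tx)$ is $1$-good.}

By passing to a limit, we can replace $F$ by $(1-\tau)F+\half\tau|z|^2$. Take a unit vector $e\perp H_0$, and let $E=H_0\oplus\R e$. For $s\in E$ and $y=(x,w)\in X\oplus E$, define
\[
f_s(x)=\inf_{w'\in E}\{F(x,w')-\langle w',s\rangle\}\qquad\text{and}\qquad\varphi_s(y)=f_s(x)+\langle w,s\rangle.
\]
Then $\eta^{-1}f_s\in\cS$, and $f_s(x)$ is Lipschitz in $(x,s)$ on bounded sets. We have $F(y)=\max_s\varphi_s(y)$, the maximum being attained at $s=\partial_wF(y)$. Fix an open ball $U\subseteq X\oplus E$ about $0$, and a closed ball $B\subseteq E$ about $0$ that contains these maximizers for $y\in U$. Given $\beta>0$ and a probability measure $\mu$ on $B$, let
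\[
S_\mu(y)=\beta^{-1}\log\int_Be^{\beta\varphi_s(y)}\,d\mu(s).
\]
Write $\E_y$ and $\Var_y$ for the mean and variance with respect to the probability measure proportional to $e^{\beta\varphi_s(y)}d\mu(s)$.

First let $\mu$ be normalized Lebesgue measure. Then $S_\mu\to F$ uniformly on $U$ as $\beta\to\infty$. Given $y,v\in X\oplus E$, the function
\[
\varphi_s(y+tv)-\half P(v)^2t^2=\inf_{w'\in E}\big\{F(y+tv+(0,w'))-\half P(v)^2t^2-\langle w',s\rangle\big\}
\]
is concave in $(t,s)$. So $\Delta S_\mu\leq P^2$, by Pr\'ekopa's Theorem. On the other hand, convexity of $\varphi_s$ gives $S_\mu(y+tv)-S_\mu(y)\geq\beta^{-1}\log\E_ye^{\beta t\varphi_s'(y)v}$. Adding these inequalities for $\pm t$, and letting $t\to0$, we obtain
\[
\beta\Var_y(\varphi_s'(y)v)\leq P(v)^2.
\]

By (c), both $\varphi_s(y)$ and $\varphi_s'(y)$ are uniformly continuous in $s\in B$, uniformly for $y\in U$. Thus, having fixed a large $\beta$, we can replace $\mu$ by a finitely supported measure, in such a way that $S_\mu$ remains close to $F$ on $U$, and $\beta\Var_y(\varphi_s'(y)v)\leq2P(v)^2$ for all $y\in U$ and all $v$. We keep $\mu$ invariant under the reflection of $E$ in $H_0$. Along a line in direction $v$, the function $S_\mu$ has a locally Lipschitz derivative, and its second derivative is almost everywhere the mean of those of the $\varphi_s$, plus $\beta\Var_y(\varphi_s'(y)v)$. Hence $\Delta S_\mu\leq3P^2$ on $U$.

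Let $\Pi$ be the orthogonal projection onto $H_0$, and let $\varrho(z)=|z-\Pi z|$. The map $(x,z)\mapsto(x,\Pi z+\varrho(z)e)$ is $1$-Lipschitz, and preserves both $P$ and $F$. Composing $S_\mu$ with it gives a function $\widehat S$, which is close to $F$ on the ball of $X\oplus\ell_2$ having the same radius as $U$. By the symmetry of $\mu$ and of $s\mapsto f_s$,
\[
\widehat S(x,z)=\beta^{-1}\log\int e^{\beta f_s(x)+\beta\langle\Pi z,s\rangle}\cosh\big(\beta\langle e,s\rangle\varrho(z)\big)\,d\mu(s).
\]
For each constant $c$, the function $\log\cosh(c\varrho)$ is convex and $C^\infty$ smooth. So $\widehat S(x,Tx)$ is of class $\cE(\eta)$.

It remains to estimate $\Delta\widehat S$ on our ball. By symmetry, the derivative of $S_\mu$ in direction $e$, at $(x,\Pi z+\varrho(z)e)$, lies in $[0,3\varrho(z)]$. Also, $\varrho(z)\Delta_w\varrho(z)\leq|w|^2$ by the parallelogram law. Expanding $S_\mu$ to the first order about that point, we get
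\[
\Delta_{(h,w)}\widehat S(x,z)\leq3\varrho(z)\Delta_w\varrho(z)+3P(h,w)^2\leq6P(h,w)^2.
\]
Since $6p^2\leq12K\ndot^2$ and $U$ was arbitrary, Step 1 is complete.

\smallskip
\emph{Step 2. If $F$ is continuous and convex on $X\oplus\ell_2$, with $\Delta F\leq P^2$, then $F(x,Tx)$ is $K$-good.}

Apply Lemma \ref{dual}, with every $\kappa_n$ equal to $\half P^2$. It suffices to treat one of the resulting functions $W^*$, near a given point $y_0$. Near $(W^*)'(y_0)$, the function $W$ agrees with some $W_1=M(v_1,\dots,v_l)$. Now $(W^*)'$ is continuous, and local maxima of concave functions are global, so $W^*=W_1^*$ near $y_0$. Let $H_0$ be spanned by the $\ell_2$-components of the $a_i$, $z_i$ and $Y_i$, $i\leq l$. Then each $v_i$ has the invariance required in Step 1, and hence so does $W_1^*$. Apply Step 1 to $K^{-1}W_1^*$.

\smallskip
\emph{Step 3. A continuous convex function $G$ on $X$ with $\Delta G\leq p^2$ is $2K^2$-good.}

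Apply Lemma \ref{dual}, with every $\kappa_n$ equal to $\half p^2$. Again, we treat $W^*$ near a point $x_0$. Let $W=M(v_1,\dots,v_l)$ near $\xi_0=(W^*)'(x_0)$, and let $\lambda_i$ be the value of $\partial_iM$ at $(v_1(\xi_0),\dots,v_l(\xi_0))$. Near this point, the convex function $M(t)-\half\sum_i\lambda_it_i$ is non-decreasing in each variable. Therefore $W-\Lambda$ is convex on a small closed ball $B$ about $\xi_0$, where
\[
\Lambda=\tfrac14\sum_i\lambda_i\,p^*(\cdot-a_i)^2.
\]
Let $G_0$ be the conjugate of the restriction of $W-\Lambda$ to $B$. Near $x_0$, the function $W^*$ equals the conjugate of the restriction of $W$ to $B$, which is $G_0\,\square\,\Lambda^*$. By the formula for the conjugate of a sum, $\Lambda^*(x)=|Tx|^2+G_1(x)$, where
\[
G_1(x)=\inf\Big\{\sum_i\lambda_i\big(a_i(x+y_i)+\eta\n{x+y_i}^2+|Ty_i|^2\big)\;:\;\sum_i\lambda_iy_i=0\Big\}.
\]
This function is convex, and $\Delta G_1\leq2K\eta\ndot^2$. Set
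\[
F(x,z)=\inf_{y\in X}\{G_0(y)+G_1(x-y)+|z-Ty|^2\}.
\]
Then $F(x,Tx)=W^*(x)$ near $x_0$. Being convex, locally bounded above and finite at some point, $F$ is finite and continuous. By (a), $\Delta F\leq2KP^2$, and Step 2 applies to $(2K)^{-1}F$.

\smallskip
\emph{Step 4. Every $f\in\cS$ is $4K^2$-good.}

This time, apply Lemma \ref{dual} to the norm $\ndot$ and the functions \eqref{kernels}. Take $x_0$, $\xi_0$ and $\lambda_i$ as in Step 3, and define
\[
x_i=(\kappa_{n_i}^*)'(\xi_0-a_i),\qquad Q_i(h)=\kappa_{n_i}''(x_i)[h,h],\qquad p_i^2=\eta\ndot^2+Q_i.
\]
By continuity of the second derivative, $\Delta\kappa_{n_i}\leq p_i^2$ near $x_i$. The supremum of $2\zeta(h)-p_i(h)^2$ is $p_i^*(\zeta)^2$, and it is attained at a small vector $h$ if $\zeta$ is small. Hence (b) and the continuity of $(\kappa_{n_i}^*)'$ give $\Delta v_i\geq(p_i^*)^2$ near $\xi_0$.

Write $\sum_i\lambda_iQ_i=|T(\cdot)|^2$, where $T:X\to\ell_2$ and $\n{T}^2\leq K$. Then $p^2=\sum_i\lambda_ip_i^2$, so $(p^*)^2\leq\sum_i\lambda_i(p_i^*)^2$. By \eqref{average} and the continuity of $\partial_iM$, we have $\Delta W\geq\half(p^*)^2$ on a small closed ball about $\xi_0$. Let $G$ be the conjugate of the restriction of $W$ to this ball. Then $G=W^*$ near $x_0$, and $\Delta G\leq2p^2$ by (b). Apply Step 3 to $\half G$.
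\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Fix $f\in\cS$ and $\ep\in(0,1)$. Starting with $g_0=f$, we construct functions $g_n$ of class $\cE(2^{-n})$ on $X$, such that
\begin{equation}\label{iterate}
\Lip(g_{n+1}'-g_n')\leq(L+2)2^{-n}\quad\text{and}\quad|g_{n+1}-g_n|\leq2^{-n-2}\ep(1+\ndot^2).
\end{equation}

Suppose that $g_n$ has been found. Near a given point, write $g_n=\Theta\circ\pi$, where $\pi(x)=(x,f_1(x),\dots,f_l(x))$. Replace each $f_j$ by an approximation $\tilde f_j$ from Proposition \ref{quarter}, obtaining a map $\tilde\pi$. Then $\tilde g=\Theta\circ\tilde\pi$ is of class $\cE(2^{-n-2})$, and
\[
\tilde g'-g_n'=\big(\Theta'(\tilde\pi)-\Theta'(\pi)\big)\pi'+\sum_j\partial_j\Theta(\tilde\pi)\,(\tilde f_j'-f_j').
\]
Work on a ball so small that the first three derivatives of $\Theta$ are bounded on a fixed ball about its image under $\pi$. As the approximations improve, $\tilde\pi\to\pi$ and $\tilde\pi'\to\pi'$ uniformly, by (c). So the Lipschitz constant of the first term tends to $0$, and that of the second is at most $(L+1)2^{-n}+o(1)$. Lemma \ref{glue}, applied to $g_n$ with $\rho=g_n$, $b=(L+\frac32)2^{-n}$ and error $2^{-n-2}\ep$, provides $g_{n+1}$.

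By \eqref{iterate}, the $g_n$ converge to a convex function $g$, with $|g-f|\leq\ep(1+\ndot^2)$. Moreover, $\Lip(g')\leq L_0:=2L+5$ and $\Lip(g'-g_n')\to0$. Fix $x$. With $\Theta$ and $\pi$ as above, for $y$ near $x$ we have
\[
g_n'(y)=\Theta'(\pi(y))\pi'(x)+\sum_j\partial_j\Theta(\pi(y))\big(f_j'(y)-f_j'(x)\big).
\]
The first term is $C^1$ smooth in $y$; let $A_n:X\to X^*$ be its derivative at $x$. The Lipschitz constant of the second term, on balls shrinking to $x$, has upper limit at most $2^{-n}$. Hence there are $\delta_n\to0$ and open balls $U_n$ about $x$, on which $\Lip(g'-A_n)\leq\delta_n$. It follows that $(A_n)$ is a Cauchy sequence, and that its limit is the Fr\'echet derivative of $g'$ at $x$. So $g''$ exists everywhere. Since $\n{g''-A_n}\leq\delta_n$ on $U_n$, it is continuous at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order-two}]
Let $u\in\cS$ be the square of a norm, and uniformly convex on bounded sets. By Theorem \ref{approx}, it is the limit of convex $C^2$ smooth functions $w_n$ with $\n{w_n''}\leq L_0$. We can assume that $w_n$ is even and that $w_n(0)=0$. Then $w=\sum_n2^{-n}w_n$ is convex, even and $C^2$ smooth, with bounded second derivative. We have $\Delta_hw\geq2^{-n}\Delta_hw_n$ for all $n$. Choosing $n$ according to the bounded set and the lower bound on $\n{h}$, we see that $w$ is uniformly convex on bounded sets. In particular, it is bounded away from $0$ on the unit sphere, so $\{w\leq1\}$ is bounded. Lemma \ref{minkowski} now gives the required norm.
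\end{proof}

\begin{thebibliography}{99}

\bibitem{a:67} E.~Asplund, \emph{Averaged norms}, Israel J. Math. \textbf{5} (1967), 227--233.

\bibitem{az:13} D.~Azagra, \emph{Global and fine approximation of convex functions}, Proc. Lond. Math. Soc. \textbf{107} (2013), 799--824.

\bibitem{bs:16} V.~Bible and R.~J.~Smith, \emph{Smooth and polyhedral approximation in Banach spaces}, J. Math. Anal. Appl. \textbf{435} (2016), 1262--1272.

\bibitem{bf:66} R.~Bonic and J.~Frampton, \emph{Smooth functions on Banach manifolds}, J. Math. Mech. \textbf{15} (1966), 877--898.

\bibitem{dfh:98} R.~Deville, V.~Fonf and P.~H\'ajek, \emph{Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces}, Israel J. Math. \textbf{105} (1998), 139--154.

\bibitem{dgz:93} R.~Deville, G.~Godefroy and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, Harlow, 1993.

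\bibitem{dgz2:93} R.~Deville, G.~Godefroy and V.~Zizler, \emph{Smooth bump functions and geometry of Banach spaces}, Mathematika \textbf{40} (1993), 305--321.

\bibitem{e:72} P.~Enflo, \emph{Banach spaces which can be given an equivalent uniformly convex norm}, Israel J. Math. \textbf{13} (1972), 281--288.

\bibitem{fwz:83} M.~Fabian, J.~H.~M.~Whitfield and V.~Zizler, \emph{Norms with locally Lipschitzian derivatives}, Israel J. Math. \textbf{44} (1983), 262--276.

\bibitem{fhbl:26} Z.~Fang, T.~Hu, M.~Bao and Q.~Liu, \emph{A martingale proof of simultaneous convex and smooth renorming}, preprint (2026), arXiv:2611.30792.

\bibitem{hp:14} P.~H\'ajek and A.~Proch\'azka, \emph{$C^k$-smooth approximations of LUR norms}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1973--1992.

\bibitem{ht:14} P.~H\'ajek and J.~Talponen, \emph{Smooth approximations of norms in separable Banach spaces}, Q. J. Math. \textbf{65} (2014), 957--969.

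\bibitem{j:72} R.~C.~James, \emph{Some self-dual properties of normed linear spaces}, Ann. of Math. Studies \textbf{69} (1972), 159--175.

\bibitem{l:22} J.~W.~Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung}, Math. Z. \textbf{15} (1922), 211--225.

\bibitem{mpvz:93} D.~McLaughlin, R.~Poliquin, J.~Vanderwerff and V.~Zizler, \emph{Second-order G\^ateaux differentiable bump functions and approximations in Banach spaces}, Canad. J. Math. \textbf{45} (1993), 612--625.

\bibitem{ns:73} A.~S.~Nemirovski\u{\i} and S.~M.~Semenov, \emph{On polynomial approximation of functions on Hilbert space}, Math. USSR-Sb. \textbf{21} (1973), 255--277.

\bibitem{p:75} G.~Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. \textbf{20} (1975), 326--350.

\bibitem{p:16} G.~Pisier, \emph{Martingales in Banach spaces}, Cambridge University Press, 2016.

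\bibitem{pr:73} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{s:78} C.~Stegall, \emph{Optimization of functions on certain subsets of Banach spaces}, Math. Ann. \textbf{236} (1978), 171--176.

\bibitem{v:92} J.~Vanderwerff, \emph{Smooth approximations in Banach spaces}, Proc. Amer. Math. Soc. \textbf{115} (1992), 113--120.

\bibitem{z:02} C.~Z\u{a}linescu, \emph{Convex analysis in general vector spaces}, World Scientific, 2002.

\end{thebibliography}
\end{document}
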